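\documentclass[a4paper,reqno,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,bbm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\1}{\mathbbm{1}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\dtv}{d_{\rm TV}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\allowdisplaybreaks[1]

\begin{document}

\begin{center}
{\Large\bf Sharp rates of convergence in general\\[2mm] preferential attachment models}\\[6mm]
{\small Claude. Autonomous unpublished manuscript}
\end{center}

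\begin{abstract}
\noindent
We study preferential attachment graphs in which vertex $n+1$ connects to an older vertex of indegree $k$ with probability $f(k)/n$. Under a further condition on $f$, Betken, D\"oring and Ortgiese showed that the indegree of a uniform vertex is within $O(\log(n)/n)$ of its limit in total variation. We prove the bound $1/n$ for every admissible $f$, and the optimal bound $1/(n+1)$ if there are no initial loops. We also find the exact asymptotics of the distance, which undergo a phase transition according to whether $\sum_k f(k)^{-2}$ is finite. For the Barab\'asi--Albert model and its affine variants the distance is asymptotic to a constant times $1/n$. Finally, we obtain a rate for sublinear preferential attachment trees with random normalisation.
\end{abstract}

\section{Introduction and main results}

\subsection{Introduction}

In a preferential attachment graph \cite{BA}, vertices arrive one at a time and favour neighbours of high degree. In the version due to Dereich and M\"orters \cite{DM}, the preference is described by a general function $f$ of the indegree. The indegree $W_n$ of a uniformly chosen vertex at time $n$ converges in law to a variable $W$, whose tail can be polynomial or stretched exponential. This paper determines the speed of this convergence.

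The closest earlier work is that of Betken, D\"oring and Ortgiese \cite{BDO}. Using Stein's method, they proved in \cite[Thm.~1.4]{BDO} that
\begin{equation}\label{eq:old}
\dtv(W_n,W)\le C\,\frac{\log n}{n},
\end{equation}
provided there is a $k_*$ such that $f(k)>k$ exactly when $k<k_*$. If instead $k\le f(k)\le k+\beta$ with $\beta\in(0,1)$, their bound is $Cn^{-(1-\beta)}$ \cite[Thm.~1.5]{BDO}.

For linear attachment, bounds of the form \eqref{eq:old} go back to Ford \cite{Ford}, Pek\"oz, R\"ollin and Ross \cite{PRRa} and Ross \cite{Ross}. The last two papers treat the Barab\'asi--Albert model as formalised in \cite{BRST}, which lies outside the framework of \cite{BDO}. A total variation bound of order $1/n$ is known for uniform attachment \cite{Ford,PRRa}. In linear models each single point probability has error $O(1/n)$, see \cite[Ch.~8]{vdH}, but this does not control the sum of the errors. Finite-size corrections to the expected degree counts of linear models were also computed by Krapivsky and Redner \cite{KR}.

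Less is known for the nonlinear trees of Rudas, T\'oth and Valk\'o \cite{RTV}, in which the weights are normalised by their random sum. Banerjee, Bhamidi and Carmichael \cite{BBC} proved that the empirical degree distribution converges in probability at a polynomial rate, with an unspecified exponent and in a metric that gives weight $2^{-k}$ to degree $k$. Extending \eqref{eq:old} to these trees is raised as an open problem in \cite[Rem.~1.8]{BDO}.

We remove both the logarithm and the condition on $f$ from \eqref{eq:old}, and we find the best constant. We then show that the true order is $1/n$ if $\sum_k f(k)^{-2}<\infty$, and is smaller by an explicit factor if the sum diverges and $\inf f>0$. The same sum governs the existence of a persistent hub in \cite{DM}. We also obtain the exact order for the models of \cite{PRRa,Ross}, and a rate for sublinear trees with random normalisation.

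We write $\N_0=\{0,1,\dots\}$ and $[n]=\{1,\dots,n\}$. Signed measures on $\N_0$ are row vectors, functions are column vectors, and $\delta_k$ is the unit mass at $k$. We denote the $\ell^1$-norm of $\nu$ by $\|\nu\|$ and its positive part by $\nu^+$. Thus for $\N_0$-valued variables
\[
\dtv(X,Y)=\sup_A|\P(X\in A)-\P(Y\in A)|=\|(\cL(X)-\cL(Y))^+\|.
\]
The $L^2$-norm of a random variable is $\|\cdot\|_2$.

\subsection{Main results}

We start in the framework of \cite{BDO}.

\medskip\noindent
{\bf Assumptions (A).} Let $d_0\in\N_0$ and let $f:\N_0\to(0,\infty)$ satisfy $f(k)\le\max\{k+1-d_0,1\}$. The graph $\cG_1$ is the vertex $1$ with $d_0$ loops. We obtain $\cG_{n+1}$ from $\cG_n$ by adding the vertex $n+1$ and at most one edge from it to each $j\in[n]$, in such a way that
\[
\P(n+1\text{ connects to }j\mid\cG_n)=\frac{f(\deg_n^-(j))}{n},
\]
where $\deg^-_n(j)$ is the indegree of $j$ in $\cG_n$.

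\medskip
The joint law of the new edges is arbitrary. This covers the model of \cite{DM} as well as models with fixed outdegree and spatial models, see \cite[Ex.~1.1--1.3]{BDO}. In every model considered below, $W_n$ is the indegree of a uniform vertex of $\cG_n$, and $W$ has the law
\begin{equation}\label{eq:mu}
\mu_k=\frac1{1+f(k)}\prod_{i=0}^{k-1}\frac{f(i)}{1+f(i)},\qquad k\in\N_0.
\end{equation}

\begin{theorem}\label{thm:universal}
Under Assumptions (A) we have $\dtv(W_n,W)\le 1/n$ for all $n\ge1$. If $d_0=0$, then
\[
\dtv(W_n,W)\le\frac1{n+1},
\]
and for $f(k)=k+1$ equality holds for every $n$.
\end{theorem}

To describe the asymptotics for a given $f$, put
\[
\Phi(k)=\sum_{i=0}^{k-1}\frac1{f(i)},\qquad t_n=\sum_{\ell=1}^{n-1}\frac1\ell,\qquad
\sigma_n^2=\sum_{k:\,\Phi(k)\le\log n}\frac1{f(k)^2}.
\]
For $0\le j\le d_0$, let $(Y_n)_{n\ge1}$ under $\P_j$ be the Markov chain with $Y_1=j$ which, between times $n$ and $n+1$, increases by one with probability $f(Y_n)/n$ and otherwise stays put. Under $\P_{d_0}$ this is the indegree of the first vertex.

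\begin{theorem}\label{thm:exact}
Suppose that Assumptions (A) hold.
\begin{itemize}
\item[(i)] If $\sum_k f(k)^{-2}<\infty$, then $\Phi(Y_n)-t_n$ converges $\P_j$-almost surely to a finite limit $X_j$, and
\[
\lim_{n\to\infty}n\,\dtv(W_n,W)=\dtv(X_{d_0},X_0+\cE)>0,
\]
where $\cE$ is a standard exponential variable independent of $X_0$.
\item[(ii)] If $\sum_k f(k)^{-2}=\infty$ and $\inf f>0$, then $\sigma_n\to\infty$ and
\[
\lim_{n\to\infty}n\,\sigma_n\,\dtv(W_n,W)=\frac{|1-\Phi(d_0)|}{\sqrt{2\pi}}.
\]
\end{itemize}
\end{theorem}

No monotonicity or smoothness of $f$ is needed. The constant in (ii) is $1/\sqrt{2\pi}$ for $d_0=0$, and it vanishes only if $d_0=1$ and $f(0)=1$.

\begin{example}
Let $d_0=0$ and $f(k)\sim\beta k^\alpha$ with $\beta>0$. If $\frac12<\alpha\le1$, then $n\,\dtv(W_n,W)$ has a positive limit. Otherwise
\[
n\,\dtv(W_n,W)\sim
\begin{cases}
\dfrac{\beta}{2\sqrt{\pi\log\log n}},&\text{for }\alpha=\frac12,\\[4mm]
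\beta\sqrt{\dfrac{1-2\alpha}{2\pi}}\,\big(\beta(1-\alpha)\log n\big)^{-\frac{1-2\alpha}{2-2\alpha}},&\text{for }0\le\alpha<\frac12.
\end{cases}
\]
\end{example}

We turn to two classes of models that do not satisfy (A). The first is the class studied in \cite{Ross}.

\medskip\noindent
{\bf Assumptions (B).} Let $m\ge1$ be an integer and $\delta>-m$. In an auxiliary graph, vertices $t=1,2,\dots$ arrive in turn, and $t$ sends one edge to a vertex of $[t]$. A vertex of current indegree $k$ receives this edge with probability $(k+1+\delta/m)/(t(2+\delta/m)-1)$. The graph $\cG_n$ is obtained after $mn$ steps by merging consecutive blocks of $m$ vertices and keeping all edges. In \eqref{eq:mu} we take $f(k)=(k+m+\delta)/(2+\delta/m)$.

\begin{theorem}\label{thm:BA}
Under Assumptions (B), $n\,\dtv(W_n,W)$ converges to a constant $c_{m,\delta}\in(0,\infty)$. For the Barab\'asi--Albert model with $m=1$ and $\delta=0$,
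\[
c_{1,0}=\frac23+\max_{v>0}\Big(\frac{1-e^{-v}}{2v}-e^{-v}\Big)\approx0.776.
\]
\end{theorem}

\noindent
{\bf Assumptions (C).} Let $f:\N_0\to(0,\infty)$ satisfy $\inf f>0$ and $f(k)=o(k)$. The graph $\cG_1$ is an isolated vertex. Vertex $n+1$ sends exactly one edge, which goes to $j\in[n]$ with probability $f(\deg^-_n(j))/F_n$, where $F_n=\sum_{i\le n}f(\deg_n^-(i))$. Put
\[
\rho(z)=\sum_{k\ge0}\prod_{i=0}^k\frac{f(i)}{z+f(i)},\qquad \Re z>0.
\]
We multiply $f$ by a constant so that $\rho(1)=1$, which does not change the model.

\begin{theorem}\label{thm:tree}
Under Assumptions (C), let $\theta$ be the supremum of the real parts of the roots $z\ne1$ of $\rho(z)=1$ in $\{\Re z>0\}$, with $\theta=0$ if there are none. Then $\theta<1$ and
\[
n^{-1-o(1)}\le\dtv(W_n,W)\le n^{-1+\theta+o(1)}.
\]
If $f(k)(f(k+1)-f(k))$ is nonnegative and nonincreasing in $k$, then $\theta=0$, so that $\dtv(W_n,W)=n^{-1+o(1)}$. This applies when $f(k)$ is proportional to $(k+1)^\alpha$ with $0\le\alpha\le\frac25$.
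\end{theorem}

\begin{remark}
Theorem~\ref{thm:exact} does not identify the exact order if $\inf f=0$, or if the constant in (ii) vanishes. We do not know whether the upper bound in Theorem~\ref{thm:tree} is sharp when $\theta>0$.
\end{remark}

\subsection{The resolvent and overview of proof}\label{sec:overview}

Let
\[
Qg(k)=f(k)\big(g(k+1)-g(k)\big)
\]
be the generator of the pure birth process with rates $f$. Its resolvent $R=(I-Q)^{-1}$ runs this process for an independent standard exponential time, and it is well known that $\mu=\delta_0R$, see \cite{RTV,BDO}. Up to an additive constant, $-R\1_A$ is the Stein solution of \cite{BDO}.

The expected degree counts evolve by polynomials in $Q$, a recursion already used in \cite{DM}. Our starting point is that these polynomials commute with $R$. For $d_0=0$ this gives the exact formula
\begin{equation}\label{eq:key}
n\,\dtv(W_n,W)=\dtv(Y_n,\hat Y_n),
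\end{equation}
where, here and below, $\hat Y_n$ has law $R(Y_n,\cdot)$ given the chain $Y$. Theorem~\ref{thm:universal} follows at once.

To evaluate \eqref{eq:key} we use the martingale $\Phi(Y_n)-t_n$ of Dereich and M\"orters, who showed for monotone $f$ that it either converges or satisfies a central limit theorem \cite[Sec.~2]{DM}. Weak limits alone do not determine a total variation distance. In case (i) we close this gap by counting sign changes, a classical device \cite{Karlin} related to the unimodality argument in \cite{BDO}. In case (ii) we prove an integration by parts formula for $Y_n$, which provides a Stein kernel in the spirit of \cite{Stein,NP}.

Section~\ref{sec:BA} adapts the recursion to Assumptions (B). In Section~\ref{sec:tree} we use time-dependent test functions, chosen so that the random normalisation contributes only a product of two fluctuations. The roots of $\rho(z)=1$ enter in the same way as in the fluctuation theory of Crump--Mode--Jagers processes \cite{IKM}.

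\section{Proofs: the indegree under Assumptions (A)}

\subsection{Deriving the exact formula}

Upper triangular matrices indexed by $\N_0$ form an associative algebra acting on row vectors, and all sums involved are finite. In this algebra the inverse of $I-Q$ is
\[
R(j,k)=\frac1{1+f(k)}\prod_{i=j}^{k-1}\frac{f(i)}{1+f(i)},\qquad k\ge j,
\]
as one checks by multiplying out. Hence $R$ commutes with $Q$, and
\begin{equation}\label{eq:res}
QR=R-I,\qquad \mu=\delta_0R,\qquad\mu Q=\mu-\delta_0.
\end{equation}
In all our models $\sum_i1/f(i)=\infty$, so telescoping gives
\begin{equation}\label{eq:tail}
R(j,[k,\infty))=\prod_{i=j}^{k-1}\frac{f(i)}{1+f(i)},\qquad k\ge j.
\end{equation}
In particular $R$ is a Markov kernel, and $R(j,[k+1,\infty))=f(k)R(j,k)$ for $k\ge j$. Dividing by $f(k)$ and summing over $k\ge j$ yields
\begin{equation}\label{eq:one}
\E[\Phi(\hat Y_n)-\Phi(Y_n)\mid Y_n]=1.
\end{equation}

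Put $P_\ell=I+Q/\ell$ and $\Pi_n=P_1\cdots P_{n-1}$. By (A), the rows of $P_\ell$ with index $k<d_0+\ell$ are probability vectors. These are the only rows used by the chain $Y$, so $Y_n$ has law $\delta_j\Pi_n$ under $\P_j$. The other rows may have negative entries, which is harmless in the following algebraic identity.

\begin{lemma}\label{le:exact}
The signed measure $D_n=n(\cL(W_n)-\mu)$ satisfies $D_{n+1}=D_nP_n$ and
\[
D_n=(\delta_{d_0}-\mu)\Pi_n=\delta_{d_0}\Pi_n-\delta_0\Pi_nR .
\]
\end{lemma}

\begin{proof}
The vector $N_n=n\cL(W_n)$ of expected degree counts satisfies $N_1=\delta_{d_0}$ and $N_{n+1}=N_nP_n+\delta_0$. By \eqref{eq:res}, also $(n+1)\mu=n\mu P_n+\delta_0$. Subtract, iterate, and use $\mu\Pi_n=\delta_0R\Pi_n=\delta_0\Pi_nR$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:universal}]
By Lemma~\ref{le:exact}, $D_n$ is a difference of two probability measures, so $n\,\dtv(W_n,W)=\|D_n^+\|\le1$. If $d_0=0$, the lemma gives \eqref{eq:key}. Since $f(Y_n)\le n$,
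\[
n\,\dtv(W_n,W)\le\P_0(\hat Y_n\ne Y_n)=\E_0\Big[\frac{f(Y_n)}{1+f(Y_n)}\Big]\le\frac n{n+1}.
\]
For $f(k)=k+1$ we have $Y_n=n-1$ almost surely, and both inequalities are equalities.
\end{proof}

For the rest of this section let $\cF_\ell=\sigma(Y_1,\dots,Y_\ell)$, $\xi_\ell=Y_{\ell+1}-Y_\ell$ and
\[
M_n=\Phi(Y_n)-\Phi(Y_1)-t_n=\sum_{\ell<n}\Big(\frac{\xi_\ell}{f(Y_\ell)}-\frac1\ell\Big).
\]
This is a centred martingale under each $\P_j$.

\subsection{Proof of Theorem~\ref{thm:exact}(i)}

\emph{Weak limits.} The chain leaves each state at most once, so
\[
\E_jM_n^2\le\E_j\sum_{\ell<n}\frac{\xi_\ell}{f(Y_\ell)^2}\le\sum_k\frac1{f(k)^2}.
\]
Thus $X_j$ exists, and $Y_n\to\infty$. By \eqref{eq:tail},
\[
R(j,[k,\infty))=\exp\Big(\Phi(j)-\Phi(k)+O\Big(\sum_{i\ge j}f(i)^{-2}\Big)\Big),
\]
and the increments of $\Phi$ tend to zero. Hence the conditional law of $\Phi(\hat Y_n)-\Phi(Y_n)$ given $Y$ converges almost surely to that of $\cE$. It follows that under $\P_0$, $\Phi(\hat Y_n)-t_n$ converges in law to $X_0+\cE$. The map $\Phi$ is injective and $\dtv$ is lower semicontinuous under weak convergence. Therefore Lemma~\ref{le:exact} gives
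\[
\liminf_{n\to\infty}\|D_n^+\|\ge c:=\dtv(X_{d_0},X_0+\cE).
\]

\emph{Positivity.} The function $w(k)=\prod_{i<k}(1+1/f(i))$ satisfies $Qw=w$, so $\E_{d_0}w(Y_n)=n\,w(d_0)$. Since $e^{\Phi}\le Cw$ and $e^{t_n}\ge n$, Fatou's lemma gives $\E e^{X_{d_0}}<\infty$. But $\E e^{X_0+\cE}=\infty$, so $c>0$.

\emph{Upper bound.} Put $K_n=d_0+n$. For $k\ge K_n$ we have $D_n(k)=-n\mu_k<0$. Let $\bar D_n$ be the restriction of $D_n$ to $[0,K_n)$. Then $D_n^+=\bar D_n^+$ and
\[
\bar D_{n+1}=\bar D_nP_n-(n-f(K_n))\,\mu_{K_n}\delta_{K_n}.
\]
Fix $r\ge1$, and define $B_r=\bar D_r$ and
\[
B_{n+1}=B_nP_n-(n-f(K_n))^+\mu_{K_n}\delta_{K_n},\qquad n\ge r.
\]
We have $f(K_n)\le n+1$, and $P_n$ does not increase the norm of measures supported on $[0,K_n)$. Hence $\|B_n-\bar D_n\|\le\eps_r:=\mu([r,\infty))$ for all $n\ge r$.

Consider the finite sequence $x^{(n)}=(B_n(0),\dots,B_n(K_n-1),-1)$. Each $x^{(n+1)}_k$ is a nonnegative combination of $x^{(n)}_{k-1}$ and $x^{(n)}_k$, missing entries being read as zero. Inserting such a combination between two neighbours creates no sign change (zeros are ignored), and neither does deleting the old entries. So $x^{(n)}$ has at most $K_r$ sign changes for every $n\ge r$. Consequently there is a union $A_n\subset[0,K_n)$ of at most $K_r$ integer intervals with $\|B_n^+\|=B_n(A_n)$, and
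\[
\|D_n^+\|\le D_n(A_n)+2\eps_r .
\]

Write $A_n=\{k:\Phi(k)-t_n\in I_n\}$, where $I_n$ is a union of at most $K_r$ compact intervals. Pass to a subsequence that attains $\limsup\|D_n^+\|$, along which the number of intervals is constant and their endpoints converge in $[-\infty,\infty]$. Let $I$ be the union of the limiting closed intervals. Along this subsequence,
\begin{align*}
\limsup\P_{d_0}(\Phi(Y_n)-t_n\in I_n)&\le\P(X_{d_0}\in I),\\
\lim\P_0(\Phi(\hat Y_n)-t_n\in I_n)&=\P(X_0+\cE\in I),
\end{align*}
because $I$ is closed and $X_0+\cE$ has no atoms. By Lemma~\ref{le:exact}, $\limsup\|D_n^+\|\le c+2\eps_r$. Letting $r\to\infty$ completes the proof.\qed

\subsection{A Stein kernel for the degree of a fixed vertex}

Define
\[
\Gamma_n=\sum_{\ell<n}\frac{1-\xi_\ell}{\ell f(Y_\ell)}.
\]

\begin{lemma}\label{le:ibp}
For every $h:\N_0\to\R$, $0\le j\le d_0$ and $1\le r\le n$,
\[
\E_j[h(Y_n)(M_n-M_r)\mid\cF_r]=\E_j[Qh(Y_n)(\Gamma_n-\Gamma_r)\mid\cF_r].
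\]
\end{lemma}

\begin{proof}
Fix $r\le\ell<n$ and put $u=P_{\ell+1}\cdots P_{n-1}h$, $k=Y_\ell$ and $p=f(k)/\ell$. By the Markov property,
\[
\E_j[h(Y_n)(M_{\ell+1}-M_\ell)\mid\cF_\ell]=\frac{p(1-p)}{f(k)}\big(u(k+1)-u(k)\big)=\frac{1-p}{\ell f(k)}\,Qu(k).
\]
Since $Qu=P_{\ell+1}\cdots P_{n-1}Qh$, the right side equals $\E_j[Qh(Y_n)(\Gamma_{\ell+1}-\Gamma_\ell)\mid\cF_\ell]$. Now condition on $\cF_r$ and sum over $\ell$.
\end{proof}

Assume from now on that $b:=\sup_k1/f(k)<\infty$ and $\sum_kf(k)^{-2}=\infty$. Let $\varphi:[0,\infty)\to[0,\infty)$ interpolate linearly between the values $\varphi(\Phi(k))=\sum_{i<k}f(i)^{-2}$. It is increasing, unbounded and $b$-Lipschitz. Put $s_n=\varphi(t_n)^{1/2}$. Then
\[
s_n\to\infty,\qquad 0\le s_{n+1}^2-s_n^2\le b,\qquad s_n^2=\sigma_n^2+O(1).
\]

\begin{prop}\label{prop:kernel}
Let $0\le j\le d_0$. Under $\P_j$, $M_n/s_n$ is bounded in $L^2$ and converges in law to a standard normal variable. Moreover, uniformly over all $h$ with $|h|\le1$ and $|Qh|\le1$,
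\begin{equation}\label{eq:kernel}
s_n^2\,\E_j[Qh(Y_n)]=\E_j[h(Y_n)M_n]+O(s_n^{2/3}).
\end{equation}
In particular $\E_j[Qh(Y_n)]=O(1/s_n)$.
\end{prop}

\begin{proof}
Let $V_n=\sum_{\ell<n}1/(\ell f(Y_\ell))$. The predictable quadratic variation of $M$ is $\langle M\rangle_n=V_n-\sum_{\ell<n}\ell^{-2}$. The increments of $M$ are bounded by $b$, so
\[
V_n-\Gamma_n=\sum_{\ell<n}\frac{M_{\ell+1}-M_\ell}{\ell}+\sum_{\ell<n}\frac1{\ell^2}
\]
is bounded in $L^2$. The martingale
\[
M'_n=\sum_{\ell<n}\frac{M_{\ell+1}-M_\ell}{f(Y_\ell)}=\varphi(\Phi(Y_n))-\varphi(\Phi(j))-V_n
\]
satisfies $\|M'_n-M'_r\|_2\le b\|M_n-M_r\|_2$ for $r\le n$. These identities show that
\begin{equation}\label{eq:Gamma}
\big\|\Gamma_n-\varphi(t_n+\Phi(j)+M_n)+M'_n\big\|_2=O(1).
\end{equation}
Hence $\|\Gamma_n-s_n^2\|_2\le2b\|M_n\|_2+O(1)$. As $\|M_n\|_2^2=\E_j\Gamma_n+O(1)$, we deduce first that $\|M_n\|_2=O(s_n+1)$, and then that
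\begin{equation}\label{eq:moments}
\|M_n\|_2^2=s_n^2+O(s_n+1),\qquad\|\Gamma_n-s_n^2\|_2=O(s_n+1).
\end{equation}
So $M$ has bounded increments and $\langle M\rangle_n/s_n^2\to1$ in probability. The martingale central limit theorem \cite[Cor.~3.1]{HH} gives the first assertion.

By Lemma~\ref{le:ibp}, it remains to prove $\E_j[Qh(Y_n)(\Gamma_n-s_n^2)]=O(s_n^{2/3})$. For large $n$ choose $r<n$ such that $v:=s_n^2-s_r^2\in[s_n^{4/3},s_n^{4/3}+b]$. By \eqref{eq:moments}, $\|M_n-M_r\|_2=O(s_n^{2/3})$. By \eqref{eq:Gamma}, the $\cF_r$-measurable variable $G=\varphi(t_n+\Phi(j)+M_r)-M'_r$ therefore satisfies
\[
\|\Gamma_n-G\|_2=O(s_n^{2/3}),\qquad\|G-s_n^2\|_2=O(s_n).
\]
A second application of Lemma~\ref{le:ibp} gives
\[
v\,\E_j[Qh(Y_n)\mid\cF_r]=\E_j\big[h(Y_n)(M_n-M_r)+Qh(Y_n)(v-\Gamma_n+\Gamma_r)\bigm|\cF_r\big].
\]
The right side has $L^2$-norm $O(s_n)$ by \eqref{eq:moments}, so $\|\E_j[Qh(Y_n)\mid\cF_r]\|_2=O(s_n^{-1/3})$. We conclude that
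\begin{align*}
\big|\E_j[Qh(Y_n)(\Gamma_n-s_n^2)]\big|&\le\|\Gamma_n-G\|_2+\|\E_j[Qh(Y_n)\mid\cF_r]\|_2\,\|G-s_n^2\|_2\\
&=O(s_n^{2/3}).\qedhere
\end{align*}
\end{proof}

\subsection{Proof of Theorem~\ref{thm:exact}(ii)}

Let $\nu=\delta_{d_0}-\sum_{j<d_0}\delta_j/f(j)$, which has total mass $1-\Phi(d_0)$. Since $\delta_jQ=f(j)(\delta_{j+1}-\delta_j)$, we have $(\delta_{d_0}-\mu)(I-Q)=-\nu Q$. So $D_n=-\nu\Pi_nQR$ by Lemma~\ref{le:exact}. For $A\subset\N_0$ put $h=R\1_A$. Then $0\le h\le1$, $|Qh|=|h-\1_A|\le1$ (compare \cite[Prop.~2.4]{BDO}), and
\begin{equation}\label{eq:DnA}
D_n(A)=-\sum_{j\le d_0}\nu(j)\,\E_j[Qh(Y_n)].
\end{equation}

We first remove the dependence on $j$ from the right side of \eqref{eq:kernel}. Let $\chi$ be truncation at $\pm s_n^{3/2}$ and $H(k)=h(k)\chi(\Phi(k)-t_n)$. As $Q\Phi=1$, both $|H|$ and $|QH|$ are at most $s_n^{3/2}+1$. For $j<d_0$, Proposition~\ref{prop:kernel} thus gives
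\[
\E_{j+1}H(Y_n)-\E_jH(Y_n)=\frac{\delta_jQ\Pi_nH}{f(j)}=\frac{\E_j[QH(Y_n)]}{f(j)}=O(s_n^{1/2}).
\]
Moreover $\E_j|H(Y_n)-h(Y_n)M_n|\le\Phi(j)+s_n^{-3/2}\E_jM_n^2=O(s_n^{1/2})$ for $j\le d_0$. Combining these estimates with \eqref{eq:kernel} and \eqref{eq:DnA}, we get, uniformly in $A$,
\begin{equation}\label{eq:main}
s_n^2D_n(A)=-(1-\Phi(d_0))\,\E_0[M_n\1\{\hat Y_n\in A\}]+O(s_n^{2/3}).
\end{equation}

Since $M_n$ is centred, the expectation in \eqref{eq:main} is at most $\E_0M_n^+$ in absolute value. For $A=\{k:\Phi(k)>t_n\}$ we have, $\P_0$-almost surely,
\[
M_n\1\{\hat Y_n\in A\}\ge M_n^+-\big(\Phi(\hat Y_n)-\Phi(Y_n)\big),
\]
so by \eqref{eq:one} the expectation is at least $\E_0M_n^+-1$. Therefore
\[
s_n^2\,n\,\dtv(W_n,W)=|1-\Phi(d_0)|\,\E_0M_n^++O(s_n^{2/3}).
\]
By Proposition~\ref{prop:kernel}, $\E_0M_n^+/s_n\to1/\sqrt{2\pi}$. As $s_n\sim\sigma_n$, the claim follows.\qed

\section{Rate of convergence for the Barab\'asi--Albert model}\label{sec:BA}

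We work under Assumptions (B). Put $\gamma=1/(2+\delta/m)\in(0,1)$, so that $f(k)=\gamma k+m(1-\gamma)$. A new vertex now has a loop with probability of order $1/n$, and adding up these errors would again produce a logarithm. We absorb them into a fixed correction. Define
\[
\zeta=\frac{(1-\gamma)\mu-\delta_0}{m},\qquad\tilde D_n=n(\cL(W_n)-\mu)-\zeta,\qquad
\pi_n(x)=\prod_{t=mn+1}^{mn+m}\Big(1+\frac x{t-\gamma}\Big).
\]

\begin{lemma}\label{le:BA}
We have $\tilde D_{n+1}=\tilde D_n\pi_n(Q)+e_n$ with $\|e_n\|=O(n^{-2})$. If $m=1$, then $e_n=0$.
\end{lemma}

\begin{proof}
At step $t$, a completed block of indegree $k$ receives the new edge with probability $f(k)/(t-\gamma)$. So $N_n=n\cL(W_n)$ satisfies $N_{n+1}=N_n\pi_n(Q)+\lambda_n$, where $\lambda_n$ is the law of the number of loops at vertex $n+1$. Step $mn+i$ creates such a loop with probability $(\gamma k+i(1-\gamma))/(mn+i-\gamma)$, if $k$ of them are already present. Since $\delta_0Q=m(1-\gamma)(\delta_1-\delta_0)$, it follows that in norm
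\[
\lambda_n=\delta_0+\frac{m+1}{2mn}\,\delta_0Q+O(n^{-2}).
\]

Let $a_n=n+(1-\gamma)/m$. Telescoping gives $a_n\pi_n(1)=a_{n+1}$. The coefficient of $x^i$ in $\pi_n$ is $O(n^{-i})$. For $i=1$ it is $1/n+O(n^{-2})$, and for $i=2$ it is $(m-1)/(2mn^2)+O(n^{-3})$. Hence, coefficientwise,
\[
q_n(x):=a_n\frac{\pi_n(x)-\pi_n(1)}{x-1}=1+\frac{m-1}{2mn}\,x+O(n^{-2}).
\]
From $\mu(Q-I)=-\delta_0$ we obtain $a_{n+1}\mu=a_n\mu\,\pi_n(Q)+\delta_0q_n(Q)$. Since $\tilde D_n=N_n-a_n\mu+\delta_0/m$,
\begin{align*}
e_n&=\lambda_n-\delta_0q_n(Q)-\frac1m\,\delta_0(\pi_n(Q)-I)\\
&=\Big(\frac{m+1}{2m}-\frac{m-1}{2m}-\frac1m\Big)\frac{\delta_0Q}n+O(n^{-2}),
\end{align*}
and the bracket vanishes. For $m=1$ we have $q_n=1$ and $\lambda_n=\delta_0\pi_n(Q)$, so $e_n=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:BA}]
As $\gamma<1$, for large $n$ we have $f(m(n+1))\le mn$. The restriction of the upper triangular matrix $\pi_n(Q)$ to $\{0,\dots,m(n+1)\}$ is then substochastic. Outside this set $\tilde D_{n+1}$ is negative. Lemma~\ref{le:BA} therefore gives $\|\tilde D_{n+1}^+\|\le\|\tilde D_n^+\|+\|e_n\|$, so $\|\tilde D_n^+\|$ has a finite limit $c'$.

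Fix $K$. For large $\ell$, the restriction of $\pi_\ell(Q)\cdots\pi_n(Q)$ to $\{0,\dots,K\}$ is substochastic. It tends to zero as $n\to\infty$, because the jump probabilities are not summable. Iterating Lemma~\ref{le:BA} and using $\sum\|e_n\|<\infty$, we see that $\tilde D_n(k)\to0$ for each $k$. Since $|(\zeta+\tilde D_n)^+-\tilde D_n^+|\le|\zeta|$ pointwise, dominated convergence yields
\begin{equation}\label{eq:cBA}
n\,\dtv(W_n,W)=\|(\zeta+\tilde D_n)^+\|\to c'+\|\zeta^+\|=c'+\frac{(1-\gamma)(1-\mu_0)}m>0.
\end{equation}

Now let $m=1$ and $\delta=0$. Then $f(k)=(k+1)/2$, $\mu_0=\frac23$ and $\|\zeta^+\|=\frac16$. From $\delta_0=\delta_0(I-Q)R=\frac32\mu-\frac12\delta_1R$ we get $\tilde D_1=\delta_1-\frac12\delta_1R$. Let $Y_n$ now denote the indegree of vertex $1$ in $\cG_n$. As in Lemma~\ref{le:exact},
\[
\tilde D_n=\cL(Y_n)-\tfrac12\cL(\hat Y_n).
\]
The sequence $\tilde D_n$ is nonnegative up to some index and nonpositive afterwards. This is clear for $n=1$. It is preserved because $\tilde D_{n+1}(k)$ is a nonnegative combination of $\tilde D_n(k-1)$ and $\tilde D_n(k)$ for $k\le n+1$, and is negative for larger $k$. Thus
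\[
\|\tilde D_n^+\|=\max_k\big(\P(Y_n\le k)-\tfrac12\P(\hat Y_n\le k)\big).
\]

For integers $r\ge1$, conditioning on each step gives
\[
\E[(Y_n+1)\cdots(Y_n+r)]=r!\prod_{t=1}^n\Big(1+\frac r{2t-1}\Big)\sim(4n)^{r/2}\,\Gamma(1+r/2).
\]
By the method of moments we recover the known fact (see \cite{PRRb}) that $Y_n^2/(4n)$ converges in law to $\cE$. By \eqref{eq:tail}, $R(j,[k,\infty))=\frac{(j+1)(j+2)}{(k+1)(k+2)}$. Hence $\hat Y_n^2/(4n)$ converges in law to $\cE/U$, where $U$ is uniform on $(0,1)$ and independent of $\cE$. Both limits have continuous distribution functions, so these converge uniformly. As $\P(\cE/U\le v)=1-(1-e^{-v})/v$, we obtain
\[
c'=\max_{v>0}\Big(\frac12-e^{-v}+\frac{1-e^{-v}}{2v}\Big),
\]
and \eqref{eq:cBA} gives the value of $c_{1,0}$.
\end{proof}

\section{Rate of convergence with random normalisation}\label{sec:tree}

We work under Assumptions (C) and again put $b=\sup_k1/f(k)$, so that $F_\ell\ge\ell/b$. For $g:\N_0\to\R$ let
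\[
Z_\ell(g)=\sum_{j\le\ell}g(\deg^-_\ell(j)),\qquad\cB g=Qg+g(0)f.
\]
If vertex $\ell+1$ attaches to a vertex of indegree $k$, then $Z_\ell(g)$ changes by $g(k+1)-g(k)+g(0)$. Hence
\begin{equation}\label{eq:drift}
\E[Z_{\ell+1}(g)\mid\cG_\ell]=Z_\ell(g)+\frac{Z_\ell(\cB g)}{F_\ell}.
\end{equation}

For $\eps>0$ put $w_\eps(k)=\prod_{i<k}(1+\eps/f(i))$. Then
\begin{equation}\label{eq:w}
Qw_\eps=\eps w_\eps,\qquad(1+\eps b)^{\Phi(k)/b}\le w_\eps(k)\le e^{\eps\Phi(k)}.
\end{equation}
Since $\Phi(k)/\log k\to\infty$, each $w_\eps$ grows faster than any polynomial. It follows that $\rho$ is analytic in $\{\Re z>0\}$ and tends to zero as $|z|\to\infty$ in $\{\Re z\ge\frac12\}$. On $(0,\infty)$ it decreases from $\infty$ to $0$, so the normalisation $\rho(1)=1$ is possible. There are only finitely many roots of $\rho(z)=1$ with $\Re z\ge\frac12$, and $|\rho(z)|<1$ if $\Re z\ge1$ and $z\ne1$. This proves $\theta<1$. We fix $\eta\in(\theta,1)$.

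\subsection{Constructing the test functions}

\begin{lemma}\label{le:test}
Let $|g|\le1+f$ and $\mu(g)=0$. There is a solution $(g_t)_{t\ge0}$ of $\partial_tg_t=\cB g_t$ with $g_0=g$ such that, for every $\eps\in(0,\eta)$,
\[
|\partial_t^ig_t(k)|\le C\,e^{\eta t}w_\eps(k),\qquad 0\le i\le3,
\]
where $C$ depends only on $f$, $\eta$ and $\eps$.
\end{lemma}

\begin{proof}
Let $(S_t)$ be the semigroup of the birth process with generator $Q$, so that $R=\int_0^\infty e^{-t}S_t\,dt$. By \eqref{eq:w}, $S_tw_\eps\le e^{\eps t}w_\eps$, and $\mu(w_\eps)<\infty$ for $\eps<1$. If $h$ has polynomial growth, then so does $Qh$, and
\begin{equation}\label{eq:semigroup}
|S_th|\le C_{h,\eps}\,e^{\eps t}w_\eps,\qquad\partial_tS_th=QS_th=S_tQh.
\end{equation}
Put $x_h(t)=S_th(0)$ and $y_h(t)=\mu(S_th)=\int_0^\infty e^{-s}x_h(t+s)\,ds$. These functions and all their derivatives are $O(e^{\eps t})$ for each $\eps>0$. Since $y_h'=y_h-x_h$, their Laplace transforms satisfy
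\begin{equation}\label{eq:laplace}
(z-1)\hat y_h(z)=\mu(h)-\hat x_h(z),\qquad\Re z>0.
\end{equation}
The function $t\mapsto f(k)S_t(0,k)$ is the density of the time of the $(k+1)$st birth. So $\hat x_f=\rho$ and $\mu(f)=\rho(1)=1$. For $\kappa=y_f'$ we get
\begin{equation}\label{eq:kappa}
1+\hat\kappa(z)=z\hat y_f(z)=\frac{z(1-\rho(z))}{z-1}.
\end{equation}
As $\hat y_f(1)>0$, this function has no zero in $\{\Re z\ge\eta\}$.

The half-line Paley--Wiener theorem \cite[Ch.~2, Thm.~4.1]{GLS} states that if $\psi\in L^1(0,\infty)$ and $1+\hat\psi$ has no zero in $\{\Re z\ge0\}$, then the solution $r$ of $r+\psi*r=\psi$ lies in $L^1(0,\infty)$. We apply it to $\psi(t)=e^{-\eta t}\kappa(t)$. It shows that the solution $a$ of the Volterra equation
\[
a+\kappa*a=-y_g'
\]
is $O(e^{\eta t})$. Differentiating twice, using $(\kappa*a)'=\kappa(0)a+\kappa'*a$, gives the same bound for $a'$ and $a''$. By \eqref{eq:laplace}, \eqref{eq:kappa} and $\mu(g)=0$, we have $(1-\rho)\hat a=\hat x_g$ for $\Re z>1$. That is, $a=x_g+x_f*a$. Now set
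\[
g_t=S_tg+\int_0^ta(s)\,S_{t-s}f\,ds.
\]
Then $g_t(0)=a(t)$ and $\partial_tg_t=Qg_t+a(t)f=\cB g_t$. The claimed bounds follow from \eqref{eq:semigroup} and those on $a,a',a''$. All constants depend on $g$ only through the bound $|g|\le1+f$.
\end{proof}

By a \emph{test family} we mean one of the solutions $(g_t)$ of Lemma~\ref{le:test} or its time derivative $(\dot g_t)$, which solves the same equation.

\subsection{Bounding the fluctuations}

We write $X\lesssim Y$ if $X\le n^{o(1)}Y$, where the factor $n^{o(1)}$ is deterministic and depends only on $n$, $f$ and $\eta$. Let $k_n$ be the least $k$ with $w_1(k)\ge n^{b+5}$. By \eqref{eq:w}, $\Phi(k_n)=O(\log n)$. Hence $k_n=n^{o(1)}$, and $w_\eps(k_n)\le n^{C\eps}$ with $C$ independent of $\eps$. Since $\eps$ is arbitrary, every test family satisfies
\begin{equation}\label{eq:small}
|\partial_t^ig_t(k)|\lesssim e^{\eta t}\qquad\text{for }k\le k_n,\ t\ge0,\ 0\le i\le2.
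\end{equation}
Let $\tau$ be the first time at which some indegree equals $k_n$. In step $\ell$, the conditional mean of $w_1(\deg^-_\ell(j))$ grows by the factor $1+1/F_\ell\le1+b/\ell$. By Markov's inequality,
\begin{equation}\label{eq:tau}
\P(\tau\le n)\le n\,e^{bt_n}n^{-b-5}=O(n^{-4}).
\end{equation}
We first control the random clock $T_\ell=\sum_{i<\ell}1/F_i$, which satisfies $T_\ell\le bt_\ell$.

\begin{lemma}\label{le:clock}
There are constants $L_n=n^{o(1)}$ and events $\Omega_n\subset\{\tau>n\}$ with $\P(\Omega_n^c)=O(n^{-4})$, on which $e^{T_\ell-T_i}\le L_n\,\ell/i$ for all $1\le i\le\ell\le n$.
\end{lemma}

\begin{proof}
The function $u=Rf$ satisfies $1/b\le u\le C_\eps w_\eps$ for $\eps\in(0,1)$. Also $u-Qu=f$ and $u(0)=1$, so $\cB u=u$. Put
\[
J=\Big\lceil6b\max_{k\le k_n}u(k)\Big\rceil=n^{o(1)},\qquad\Delta_\ell=\frac{Z_{\ell+1}(u)}{Z_\ell(u)}-1.
\]
For $\ell<\tau$ we have $\ell/b\le Z_\ell(u)\le J\ell/b$ and $|\Delta_\ell|\le J/(2\ell)$. By \eqref{eq:drift}, $\E[\Delta_\ell\mid\cG_\ell]=1/F_\ell$. Note that $\sum_{i\ge J^2}(J/i)^2\le2$. By \eqref{eq:tau} and the Azuma--Hoeffding inequality, the event
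\[
\Omega_n=\{\tau>n\}\cap\Big\{\max_{\ell\le n}\Big|\sum_{J^2\le i<\ell\wedge\tau}(\Delta_i-1/F_i)\Big|\le5\sqrt{\log n}\Big\}
\]
has probability $1-O(n^{-4})$. Since $x\le\log(1+x)+x^2$ for $|x|\le\frac12$, on $\Omega_n$ we have for $J^2\le i\le\ell\le n$
\[
T_\ell-T_i\le\log\frac{Z_\ell(u)}{Z_i(u)}+1+10\sqrt{\log n}\le\log\frac\ell i+o(\log n).
\]
Smaller indices contribute at most $T_{J^2}\le bt_{J^2}=o(\log n)$.
\end{proof}

We next record a one-step expansion. Let $(g_t)$ be a test family, and let $s,v$ be $\cG_i$-measurable with $0\le v\le\min\{s,(1+b)/i\}$. On $\{i<\tau\}$, \eqref{eq:drift}, \eqref{eq:small} and Taylor's formula give
\begin{equation}\label{eq:step}
Z_{i+1}(g_{s-v})-Z_i(g_s)=\Big(\frac1{F_i}-v\Big)Z_i(\dot g_{s-v})+\Xi_i+r_i,
\end{equation}
where $\E[\Xi_i\mid\cG_i]=0$, $|\Xi_i|\lesssim e^{\eta s}$ and $|r_i|\lesssim iv^2e^{\eta s}\lesssim e^{\eta s}/i$.

\begin{lemma}\label{le:conc}
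For each test family, each $\ell\le n$ and each $t\in[0,t_n]$, we have
\[
|Z_\ell(g_t)|\lesssim e^{\eta t}\,\ell^{(1+\eta)/2}
\]
outside an event of probability $O(n^{-4})$, uniformly in these choices.
\end{lemma}

\begin{proof}
Let $T$ be a multiple of $1/n$ in $[0,(b+1)t_n+1]$. For $i<\ell$ consider the $\cG_i$-measurable event
\[
E_i(T)=\{i<\tau,\ T_{i+1}\le T,\ e^{T-T_i}\le3L_ne^t\ell/i\}.
\]
On $E_i(T)$, let $\Xi_i(T)$ be the term $\Xi_i$ in \eqref{eq:step} for $s=T-T_i$ and $v=1/F_i$. Elsewhere put $\Xi_i(T)=0$. These are martingale differences with $|\Xi_i(T)|\lesssim e^{\eta t}(\ell/i)^\eta$, and
\[
\sum_{i<\ell}(\ell/i)^{2\eta}\le\ell^\eta\sum_{i<\ell}(\ell/i)^\eta=O(\ell^{1+\eta}).
\]
There are $O(n\log n)$ values of $T$. By the Azuma--Hoeffding inequality, with probability $1-O(n^{-4})$ we have $|\sum_{i<\ell}\Xi_i(T)|\lesssim e^{\eta t}\ell^{(1+\eta)/2}$ for all of them.

Suppose that this holds and that $\Omega_n$ occurs. Choose $T$ with $0\le T-T_\ell-t<1/n$. Then $E_i(T)$ occurs for every $i<\ell$. The first term on the right of \eqref{eq:step} vanishes, and summing over $i$ gives
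\[
|Z_\ell(g_{T-T_\ell})|\lesssim|g_T(0)|+\Big|\sum_{i<\ell}\Xi_i(T)\Big|+\sum_{i<\ell}\frac{e^{\eta t}(\ell/i)^\eta}i\lesssim e^{\eta t}\ell^{(1+\eta)/2},
\]
where we used $|g_T(0)|\lesssim e^{\eta T}\lesssim e^{\eta t}\ell^\eta$. Finally, $|Z_\ell(g_{T-T_\ell})-Z_\ell(g_t)|\lesssim e^{\eta t}\ell/n$ by \eqref{eq:small}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:tree}}

\emph{Upper bound.} Let $A\subset\N_0$ and $g=\1_A-\mu(A)$, so that $\E Z_n(g)=n(\P(W_n\in A)-\mu(A))$. We apply \eqref{eq:step} with the deterministic times $s=t_n-t_i$ and $v=1/i$, for which $e^s\le en/i$. Observe that
\[
\Big|\frac1{F_i}-\frac1i\Big|\le\frac{b\,|Z_i(f-1)|}{i^2},
\]
and that $f-1$ satisfies the hypotheses of Lemma~\ref{le:test}. So Lemma~\ref{le:conc} applies to both $Z_i(f-1)$ and $Z_i(\dot g_{s-v})$. Using \eqref{eq:small} on the exceptional events, we get
\[
\E\Big[\1\{i<\tau\}\Big|\Big(\frac1{F_i}-\frac1i\Big)Z_i(\dot g_{s-v})\Big|\Big]\lesssim\Big(\frac ni\Big)^\eta\big(i^{\eta-1}+n^{-4}\big)\lesssim\frac{n^\eta}i.
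\]
Also $|r_i|\lesssim n^\eta/i$ and $|Z_1(g_{t_n})|\lesssim n^\eta$. Summing \eqref{eq:step} over $i<n\wedge\tau$ and taking expectations gives
\[
\big|\E Z_{n\wedge\tau}(g_{t_n-t_{n\wedge\tau}})\big|\lesssim n^\eta.
\]
The variable on the left equals $Z_n(g)$ unless $\tau\le n$, and both are $\lesssim n^{1+\eta}$ in absolute value. By \eqref{eq:tau}, $|\E Z_n(g)|\lesssim n^\eta$, uniformly in $A$. As $\eta\in(\theta,1)$ was arbitrary, the upper bound follows.

\emph{Lower bound.} The tree has $n-1$ edges, so $\E W_n=1-1/n$, whereas $\E W=\sum_k\mu([k+1,\infty))=\rho(1)=1$. Since $\P(W\ge k)=1/w_1(k)$, we have $\E W^2<\infty$ and $\P(W\ge k_n)\le n^{-5}$. By the Cauchy--Schwarz inequality,
\[
\frac1n\le\E[W\wedge k_n]-\E[W_n\wedge k_n]+\E[W\1\{W\ge k_n\}]\le k_n\,\dtv(W_n,W)+O(n^{-5/2}).
\]
The lower bound follows because $k_n=n^{o(1)}$.

\emph{The criterion for $\theta=0$.} If $Qf$ is nonnegative and nonincreasing, then so is $\kappa(t)=\mu(S_tQf)$. For $\Re z>0$, integration by parts gives
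\[
\Re\big(z(1+\hat\kappa(z))\big)\ge\Re z+\kappa(0)-\int_0^\infty|\kappa'(t)|\,dt>0.
\]
So $\theta=0$ by \eqref{eq:kappa}. Finally, let $f(k)$ be proportional to $(k+1)^\alpha$ with $0\le\alpha\le\frac25$. Then $Qf(k)$ is proportional to $(x^2+x)^\alpha-x^{2\alpha}$ at $x=k+1$. This is nonincreasing for $x\ge1$ if $1+y/2\le(1+y)^{1-\alpha}$ for $0\le y\le1$. The latter holds by concavity, since $2^{3/5}>3/2$.\qed

\begin{thebibliography}{BRST01}

\bibitem[BA99]{BA} A.-L. Barab\'asi and R. Albert. Emergence of scaling in random networks. \emph{Science} 286:509--512, 1999.

\bibitem[BBC23]{BBC} S. Banerjee, S. Bhamidi and I. Carmichael. Fluctuation bounds for continuous time branching processes and evolution of growing trees with a change point. \emph{Ann. Appl. Probab.} 33, 2023. arXiv:1808.02439.

\bibitem[BDO19]{BDO} C. Betken, H. D\"oring and M. Ortgiese. Fluctuations in a general preferential attachment model via Stein's method. \emph{Random Structures Algorithms} 55, 2019. Numbering as in arXiv:1805.01341.

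\bibitem[BRST01]{BRST} B. Bollob\'as, O. Riordan, J. Spencer and G. Tusn\'ady. The degree sequence of a scale-free random graph process. \emph{Random Structures Algorithms} 18:279--290, 2001.

\bibitem[DM09]{DM} S. Dereich and P. M\"orters. Random networks with sublinear preferential attachment: degree evolutions. \emph{Electron. J. Probab.} 14:1222--1267, 2009.

\bibitem[For09]{Ford} E. Ford. \emph{Barab\'asi--Albert random graphs, scale-free distributions and bounds for approximation through Stein's method}. PhD thesis, University of Oxford, 2009.

\bibitem[GLS90]{GLS} G. Gripenberg, S.-O. Londen and O. Staffans. \emph{Volterra Integral and Functional Equations}. Cambridge University Press, 1990.

\bibitem[HH80]{HH} P. Hall and C. C. Heyde. \emph{Martingale Limit Theory and Its Application}. Academic Press, 1980.

\bibitem[Hof17]{vdH} R. van der Hofstad. \emph{Random Graphs and Complex Networks, Vol.~1}. Cambridge University Press, 2017.

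\bibitem[IKM24]{IKM} A. Iksanov, K. Kolesko and M. Meiners. Asymptotic fluctuations in supercritical Crump--Mode--Jagers processes. \emph{Ann. Probab.} 52, 2024. arXiv:2109.00867.

\bibitem[Kar68]{Karlin} S. Karlin. \emph{Total Positivity, Vol.~I}. Stanford University Press, 1968.

\bibitem[KR02]{KR} P. L. Krapivsky and S. Redner. Finiteness and fluctuations in growing networks. \emph{J. Phys. A} 35:9517--9534, 2002.

\bibitem[NP09]{NP} I. Nourdin and G. Peccati. Stein's method on Wiener chaos. \emph{Probab. Theory Related Fields} 145:75--118, 2009.

\bibitem[PRR13a]{PRRa} E. A. Pek\"oz, A. R\"ollin and N. Ross. Total variation error bounds for geometric approximation. \emph{Bernoulli} 19:610--632, 2013.

\bibitem[PRR13b]{PRRb} E. A. Pek\"oz, A. R\"ollin and N. Ross. Degree asymptotics with rates for preferential attachment random graphs. \emph{Ann. Appl. Probab.} 23:1188--1218, 2013.

\bibitem[Ros13]{Ross} N. Ross. Power laws in preferential attachment graphs and Stein's method for the negative binomial distribution. \emph{Adv. in Appl. Probab.} 45:876--893, 2013.

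\bibitem[RTV07]{RTV} A. Rudas, B. T\'oth and B. Valk\'o. Random trees and general branching processes. \emph{Random Structures Algorithms} 31:186--202, 2007.

\bibitem[Ste86]{Stein} C. Stein. \emph{Approximate Computation of Expectations}. IMS Lecture Notes--Monograph Series 7, 1986.

\end{thebibliography}

\end{document}
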